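\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\HP}{\operatorname{HP}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title[Hochschild and Poisson cohomology away from roots of unity]{Hochschild and Poisson cohomology of quantum algebras away from roots of unity}
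\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a formality theorem for quantum affine space in which the parameters are complex numbers, assumed only to generate a torsion-free group. It follows that the Hochschild cohomology of every filtered deformation of such a space is isomorphic, as a Gerstenhaber algebra, to the cohomology of a polynomial Poisson algebra. For quantum nilpotent algebras we identify this Poisson algebra. In particular, for quantum matrices of any size and for quantum Schubert cells, Hochschild cohomology is isomorphic to the Poisson cohomology of the semiclassical limit at every $q$ which is not a root of unity.
\end{abstract}

\maketitle

The algebra $\cO_q(M_{m,p})$ of $m\times p$ quantum matrices becomes commutative at $q=1$, and the first order part of its commutator is a Poisson bracket on the polynomial ring $\cO(M_{m,p})$. One would like to know, for this and similar algebras, how far Poisson cohomology determines Hochschild cohomology. Towers \cite{Tow} gave a criterion, for Koszul algebras with a PBW basis and transcendental $q$, under which the second is a $q$-deformation of the first. He verified it for $2\times2$ matrices by finding all the Poisson cohomology classes and lifting them.

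For larger square matrices $\HH^1$ was computed in \cite{LL}. For quantum nilpotent algebras and their Poisson analogues the first cohomology groups are computed in \cite{LLO1,LLO2}, under assumptions on the centre. Kontsevich's theorem \cite{Kon} compares the two cohomologies in all degrees, but it concerns his canonical quantization and a formal parameter. Matviichuk, Pym and Schedler \cite{MPS} compare the cohomology groups of quantum affine spaces with those of log canonical brackets, and identify the canonical quantization for filtered deformations of suitably generic log symplectic brackets. A comparison over formal power series leaves open the possibility that cohomology jumps at special values of $q$. There is also a formality theorem for algebras commutative up to a commutation factor \cite{CLS}. There the factor enters the sign rule for cochains, so the complex is not the ordinary Hochschild complex studied here.

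We show (Theorem \ref{matrices}) that for all $m,p$ and every $\varepsilon\in\CC^\times$ which is not a root of unity there is an isomorphism of graded Gerstenhaber algebras
\[ \HH^*(\cO_\varepsilon(M_{m,p}))\cong\HP^*(\cO(M_{m,p})). \]
If $mp>1$ this fails at every root of unity. The result is a case of Theorem \ref{nilpotent}, which treats quantum nilpotent algebras with any number of parameters and also covers quantum Schubert cells. For quadratic algebras in this class we obtain a necessary and sufficient condition for the conclusion of Towers' criterion, which can be read off from the relations (Corollary \ref{family}). Without any nilpotence assumption, Theorem \ref{filtered} matches filtered deformations of a quantum affine space with Poisson algebras having the same cohomology. These are comparison theorems: we do not list the cohomology classes.

Everything rests on Theorem \ref{formality}, which gives an $L_\infty$ quasi-isomorphism from the Poisson complex of $\{x_i,x_j\}=\lambda_{ij}x_ix_j$ to the Hochschild complex of the algebra with relations $x_ix_j=e^{\lambda_{ij}}x_jx_i$. Its proof follows Kontsevich's method of applying Stokes' theorem on configuration spaces. The new ingredient is a family of differential forms built from hypergeometric integrals. At $\lambda=0$ our morphism is the logarithmic one proposed by Kontsevich and established in \cite{ARTW}. The weight arguments of Section \ref{sec:nil} are adapted from \cite{MPS} and from Lu and Matviichuk \cite{LM}.

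\subsection{Notation and conventions}
We work over $\CC$ unless another field is named, and write $\tau=2\pi\sqrt{-1}$. The standard basis vectors of a coordinate space are denoted $e_i$. Commutators are graded and the Koszul sign rule is in force. For orientations and for the signs in $L_\infty$ morphisms we follow \cite{Kon,AMM}, normalized so that the Hochschild--Kostant--Rosenberg map induces an isomorphism of Gerstenhaber algebras. Polyvector fields and cochains carry their unshifted degrees, so Maurer--Cartan elements have degree two.

\section{Polyvector fields and Hochschild cochains}

Let $A=\CC[x_1,\dots,x_n]$, and let $T=A[\xi_1,\dots,\xi_n]$ be the algebra of polyvector fields, the odd variable $\xi_i$ standing for $\partial/\partial x_i$. The cohomology $\HP^*(\pi)$ of a Poisson bivector $\pi$ is that of $(T,[\pi,-])$. As a Gerstenhaber algebra it is unchanged when $\pi$ is multiplied by a nonzero scalar.

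Give $x_i$ \textbf{weight} $e_i\in\ZZ^n$ and $\xi_i$ weight $-e_i$. Let $\lambda$ be a skew-symmetric complex $n\times n$ matrix, viewed as a bilinear form, and let $\pi_\lambda$ be the bivector with $\{x_i,x_j\}=\lambda_{ij}x_ix_j$. Its differential on an element $\gamma$ of weight $w$ is
\begin{equation}\label{dlambda}
d_\lambda\gamma=\sum_i\lambda(w,e_i)\,x_i\xi_i\,\gamma .
\end{equation}
(The opposite sign convention would replace $\pi_\lambda$ by $-\pi_\lambda$, which affects no cohomology below.)

The \textbf{quantum affine space} $A_\lambda$ is $A$ with the product $x^v*x^w=e^{\lambda(v,w)/2}x^{v+w}$. Write $C_w$ for its complex of Hochschild cochains of weight $w$, and $C=\bigoplus_wC_w$. After a shift, $(T,d_\lambda)$ and $C$ are differential graded Lie algebras.

\begin{defn}
The matrix $\lambda$ is \textbf{nonresonant} if the additive group generated by its entries meets $\tau\ZZ$ only in $0$.
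\end{defn}

If the parameters of a quantum affine space generate a torsion-free subgroup of $\CC^\times$, choosing logarithms of a basis of that subgroup presents it as $A_\lambda$ with $\lambda$ nonresonant.

\section{Differential forms on configuration spaces}\label{sec:forms}

\subsection{Stable discs and Stokes' theorem}
For $2s+m\geq2$ consider configurations of distinct points $z_1,\dots,z_s$ in the upper half plane and real points $z_{s+1}<\dots<z_{s+m}$, modulo real translations and positive dilations. Put $z_{\bar j}=\overline{z_j}$. In this section the indices have the ranges
\[ 1\leq j,k\leq s,\qquad 1\leq l\leq s+m,\qquad \alpha,\beta\in\{1,\dots,s,\bar1,\dots,\bar s\}. \]
Let $X=X_{s,m}$ be the compactification of this space by stable discs, with $\infty$ as an extra marked point. It is a compact manifold with corners, obtained from the compactification in \cite[\S5]{Kon} by forgetting the angle of rotation of each interior cluster. We recall its standard charts.

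A point of $X$ determines a nested family of clusters of the points $z_\alpha,z_l$. A cluster may be \textbf{real}, that is, stable under conjugation. Otherwise it is an \textbf{interior} cluster $B\subseteq\{1,\dots,s\}$ with $|B|\geq2$, or the mirror image $\bar B$ of one. Local coordinates consist of a scale $r\geq0$ for each real cluster, a scale $t_B\in\CC$ for each interior cluster, and real coordinates describing shapes. The scale of $\bar B$ is $\bar t_B$. Call a function \textbf{analytic} if it is a convergent power series in the $r,t_B,\bar t_B$ and the shape coordinates. In a suitable normalization, \emph{the difference of two points is an analytic unit times the product of the scales of the clusters containing both}.

A neck around each cluster divides the Riemann sphere into \textbf{pieces}, one for each cluster and an outermost one, which we count as real. The statement about differences also holds for $u-z_\alpha$ when $u$ stays in a compact part of a punctured piece, measured in the rescaled coordinate of that piece.

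The boundary faces $r=0$ of $X$ are the products $X_{s',m'}\times X_{s-s',m-m'+1}$ of an inner and an outer space. The locus $t_B=0$ has real codimension two, and is
\[ D_B\cong X_{s-|B|+1,m}\times\overline{M}_{0,|B|+1}. \]

In a chart, a \textbf{logarithmic} form is a polynomial in the $dt_B/t_B$ whose coefficients are smooth forms. A form is \textbf{tame} if it is locally a finite sum of terms
\begin{equation}\label{tame}
\rho\prod_{B\in S}|t_B|^{2c_B},
\end{equation}
where $S$ is a set of interior clusters, $c_B\in\CC$, and $\rho$ belongs to the ideal $\prod_{B\in S}(\bar t_B,d\bar t_B)$ of the algebra of logarithmic forms. Tame forms are closed under products and under $d$. To define $\Res_B$, discard the terms with $B\in S$, take the coefficient of $dt_B/t_B$, and restrict to $D_B$.

\begin{lem}\label{stokes}
Tame forms whose exponents satisfy $|c_B|<1/2$ are integrable in top degree, and for such a form $\omega$,
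\[ \int_Xd\omega=\int_{\partial X}\omega-\tau\sum_B\int_{D_B}\Res_B\omega . \]
\end{lem}

\begin{proof}
By a partition of unity we may work in one chart. The coefficients of (\ref{tame}) are $O(\prod_B|t_B|^{-1-2|c_B|})$, with $c_B=0$ for $B\notin S$, and this is integrable. Apply Stokes' theorem to the region where all $|t_B|\geq\epsilon_B$, and let the $\epsilon_B$ tend to zero one at a time. On $|t_B|=\epsilon_B$ a term with $B\in S$ contributes $O(\epsilon_B^{1-2|c_B|})$. The contribution of the other terms tends to the residue term.
\end{proof}

\subsection{Hypergeometric integrals}
Fix $a=(a_1,\dots,a_s)\in\CC^s$ and write $a_B=\sum_{j\in B}a_j$. Call $a$ \textbf{generic} if $a_B\notin\ZZ$ for all nonempty $B$. Put $b_j=a_j$, $b_{\bar j}=-a_j$ and
\[ f_j(u)=\frac{u-z_j}{u-\bar z_j},\qquad \Phi(u)=\prod_jf_j(u)^{a_j},\qquad \Phi_j=\prod_{k\neq j}f_k(z_j)^{a_k}. \]
For two distinct indices of any kind let $P_{\alpha l}=\tau^{-1}d\log(z_\alpha-z_l)$, and set $P_{jj}=P_{\bar jj}$. Put $A_l=\sum_\alpha b_\alpha P_{\alpha l}$, so that $d\log\Phi_j=\tau A_j$.

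We use twisted cycles for $\Phi^{-1}$, as in \cite{AK}. For generic $a$, a path between two of the $z_\alpha$, with a branch of $\Phi$ along it, gives a compact twisted cycle: each end is replaced by a suitable multiple of a small circle. Integration over this cycle agrees with integration along the path, defined by analytic continuation in the exponents. For a twisted cycle $\sigma$ define a vector $\eta=\eta(\sigma)\in\CC^{2s}$ by
\[ \eta_\alpha=b_\alpha\int_\sigma\Phi(u)^{-1}\frac{du}{u-z_\alpha}. \]
Since $\int_\sigma d(\Phi^{-1})=0$, and by differentiation and partial fractions,
\begin{equation}\label{GM}
\sum_\alpha\eta_\alpha=0,\qquad d\eta_\alpha=\tau\sum_{\beta\neq\alpha}(b_\alpha\eta_\beta-b_\beta\eta_\alpha)P_{\alpha\beta}.
\end{equation}
When the real parts of the $z_j$ are distinct, define $y_j\in\CC^{2s}$ by integrating along a vertical segment:
\begin{equation}\label{ydef}
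y_{j,\alpha}=\frac{b_\alpha}{\Gamma(1-a_j)}\int_{\bar z_j}^{z_j}\Bigl(\frac{u-\bar z_j}{z_j-u}\Bigr)^{a_j}\prod_{k\neq j}\Bigl(\frac{f_k(z_j)}{f_k(u)}\Bigr)^{a_k}\frac{du}{u-z_\alpha}.
\end{equation}
The first power has positive base, and the others take the value $1$ at $u=z_j$. Up to a constant, $y_j$ is $\Phi_j\,\eta([\bar z_j,z_j])$. It is holomorphic in $a$ near $0$: the only poles of the integral there are simple poles along $a_j=0$ for $\alpha=j,\bar j$, and $b_\alpha$ cancels them. Taking residues, and using Euler's beta integral,
\begin{equation}\label{special}
y_j=e_j-e_{\bar j}\ \text{ if }a=0,\qquad y_1=\Gamma(1+a_1)(e_1-e_{\bar1})\ \text{ if }s=1.
\end{equation}

\begin{lem}\label{wedge}
For $a$ generic or near $0$, the product $Y=y_1\wedge\dots\wedge y_s$ extends to a real analytic function on the whole open configuration space, and $b\wedge Y=0$.
\end{lem}

\begin{proof}
Suppose $z_k$ crosses the segment $[\bar z_j,z_j]$. Then so does $\bar z_k$, and the deformed path differs from the new segment by a loop around $[\bar z_k,z_k]$. Thus the continuation of $y_j$ differs from the new $y_j$ by a multiple of $y_k$. Near any configuration these changes are unitriangular for the ordering by imaginary parts, so they preserve $Y$.

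As $\Phi(\infty)=1$, a large circle is a twisted cycle with $\eta=\tau b$. It is homologous to a sum of loops around the segments, so $b\wedge Y=0$. Both statements pass from generic $a$ to all $a$ near $0$ by holomorphy.
\end{proof}

\subsection{The form $\Omega$}
For the rest of this section there is a single variable $x$, and subscripts label tensor factors:
\[ \CC[x,\xi]^{\otimes s}\otimes\CC[x]^{\otimes m}=\CC[x_1,\dots,x_{s+m},\xi_1,\dots,\xi_s]. \]
Write $\partial_l=\partial/\partial x_l$ and $\xi_{\bar j}=0$. On differential forms with values in this space we have anticommuting odd operators
\[ \psi_\alpha=\xi_\alpha-\sum_lP_{\alpha l}\partial_l,\qquad \psi(y)=\sum_\alpha y_\alpha\psi_\alpha . \]
Let $\ev$ send each $x_l$ to $x$ and each $\xi_j$ to $0$, and let $\mu=\ev\circ\,\partial_{\xi_s}\cdots\partial_{\xi_1}$.

\begin{defn}
$\Omega=\Omega(a)$ is $\mu\circ\Psi$, where $\Psi=\psi(y_1)\cdots\psi(y_s)$.
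\end{defn}

The operator $\Psi$ depends only on $Y$. It descends to the quotient by translations and dilations because each $y_j$ has coordinate sum zero. The form $\Omega$ preserves weight, converts degree in the $\xi_j$ to form degree, and is equivariant for permutations of the interior points. By (\ref{special}),
\begin{equation}\label{untwisted}
\Omega(0)=\ev\circ\exp\Bigl(\sum_{j\neq l}(P_{jl}-P_{\bar jl})\partial_{\xi_j}\partial_l\Bigr),
\end{equation}
which is Kontsevich's sum over graphs with the logarithmic propagator. If $s=1$ then $\Omega(a)=\Gamma(1+a_1)\Omega(0)$.

Let $H_l$ be the weight operator of the $l$th factor, so $H_j=x_j\partial_j-\xi_j\partial_{\xi_j}$ and $H_l=x_l\partial_l$ for $l>s$. Put
\[ \nabla=d-\tau\sum_lA_lH_l+\tau\sum_ja_jx_j\xi_j . \]

\begin{lem}\label{closed}
For $a$ generic or near $0$, we have $d\circ\Omega=\Omega\circ\nabla$.
\end{lem}

\begin{proof}
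We may take $a$ generic. For $\alpha\neq\beta$ we have Arnold's relation $P_{\beta l}P_{\alpha l}=P_{\alpha\beta}(P_{\alpha l}-P_{\beta l})$, which holds trivially if $l\in\{\alpha,\beta\}$. Hence, reading $A_\alpha\xi_\alpha$ as zero for a barred index,
\[ [\nabla,\psi_\alpha]=\tau\Bigl(A_\alpha\xi_\alpha-\sum_ja_jP_{\alpha j}\xi_j-\sum_lA_lP_{\alpha l}\partial_l\Bigr)=\tau\sum_{\beta\neq\alpha}b_\beta P_{\alpha\beta}(\psi_\alpha-\psi_\beta). \]
With (\ref{GM}) this gives $[\nabla,\psi(\eta)]=0$, and so $[\nabla,\psi(y_j)]=\tau A_j\psi(y_j)$. Therefore
\[ \nabla\Psi=\tau\sum_jA_j\Psi+(-1)^s\Psi\nabla . \]
On the other hand $\mu x_l=x\mu$ and $\mu\xi_j\partial_{\xi_j}=\mu$, so
\[ \mu\nabla=\mu\Bigl(d+\tau\sum_jA_j\Bigr)+\tau x\,\mu\,\psi(b). \]
Lemma \ref{wedge} says that $\psi(b)\Psi=0$. Comparing the two expressions for $\mu\nabla\Psi$ gives $\mu\circ d\circ\Psi=(-1)^s\mu\Psi\nabla$. Finally $\mu\circ d=(-1)^sd\circ\mu$.
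\end{proof}

\begin{prop}\label{boundary}
Let $a$ be generic.
\begin{enumerate}
\item $\Omega$ is tame. The exponents $c_B$ are integer linear combinations of the $a_j$, and the forms $\rho$ in (\ref{tame}) are meromorphic in $a$, with no poles at generic $a$.
\item The restriction of $\Omega$ to a boundary face is obtained by inserting the output of the inner form $\Omega^\inn$ at the new real point of the outer form $\Omega^\out$.
\item Near a general point of $D_B$, the sum $\Omega_0$ of the terms with $B\notin S$ is a polynomial in the $P_{\alpha l}$ with analytic coefficients. If $B=\{1,2\}$ then, modulo $(t_B,\bar t_B,d\bar t_B)$,
\[ \Omega_0\equiv\Omega^\out\circ\mult\circ\bigl(1+\varphi(\partial_{\xi_1}\partial_2+\partial_{\xi_2}\partial_1)\bigr). \]
Here $\varphi=P_{12}-P_{22}$, the map $\mult$ multiplies the first two factors, and in $\Omega^\out$ the merged point has parameter $a_B$.
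\end{enumerate}
\end{prop}

\begin{proof}
We first rewrite $Y$ using cycles each of which stays in one piece.

\medskip\noindent\textbf{Choice of cycles}.
Any system of disjoint arcs from the real line to the $z_j$ is a basis, over $\ZZ[e^{\pm\tau a_1},\dots,e^{\pm\tau a_s}]$, for the twisted homology classes of such arcs, because its complement in the half plane is a disc. Conjugation preserves the local system, since it both reverses loops and negates exponents. So every arc can be doubled to a path from $\bar z_j$ to $z_j$, and the vertical segments are combinations of the doubles of any chosen system.

In a given chart choose arcs which cross no neck of a real cluster, and which run in parallel to each maximal interior cluster. Cut their doubles at the necks of the clusters $B$ and $\bar B$. The monodromy $e^{\pm\tau a_B}$ around such a neck is not $1$, so adding and subtracting a multiple of the neck closes up both cut ends. The doubled arcs become combinations of the following compact cycles.
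\begin{itemize}
\item For each maximal interior cluster, and each $z_j$ in no interior cluster, there is one cycle in a real piece, joining it to its mirror image.
\item The piece of an interior cluster with $c$ immediate constituents is a sphere with $c+1$ holes. It has a basis of $c-1$ cycles, joining the first constituent to the others. Each occurs together with its mirror image, and we count the pair as one cycle.
\end{itemize}
There are $s$ cycles in all, and the coefficients have only factors $1-e^{\tau a_B}$ in their denominators. Thus $Y$ equals $\prod_j\Phi_j$ times the wedge product of the $s$ corresponding vectors $\eta$, times a meromorphic function of $a$ with no generic poles.

On a real piece $\Phi$ is an analytic unit, because the exponents in a real cluster sum to zero. A cycle of the first kind therefore has analytic $\eta$. For a cycle of the second kind, in the piece of $B$,
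\[ \eta=\Bigl(\prod_{B'\supseteq B}t_{B'}^{-a_{B'}}\Bigr)\Bigl(\eta'+\eta''\prod_{B'\supseteq B}|t_{B'}|^{2a_{B'}}\Bigr), \]
where $B'$ runs over interior clusters. Here $\eta'$ and $\eta''$ come from the upper cycle and its mirror image. They are analytic and have coordinate sum zero. Exactly $|B|-1$ cycles lie inside the neck of $B$, while $\prod_j\Phi_j$ is an analytic unit times $\prod_Bt_B^{(|B|-1)a_B}$. The powers of the $t_B$ cancel, and $\Psi$ is an analytic function times
\begin{equation}\label{local}
\prod_{\text{first kind}}\psi(\eta)\prod_{\text{second kind}}\Bigl(\psi(\eta')+\psi(\eta'')\prod_{B'\supseteq B}|t_{B'}|^{2a_{B'}}\Bigr).
\end{equation}

\medskip\noindent\textbf{Tameness}.
Let $y$ be one of the analytic vectors $\eta,\eta',\eta''$ in (\ref{local}), and set the scale of a cluster $Q$ equal to zero. If the cycle defining $y$ lies inside the neck of $Q$, then $y_\alpha$ vanishes for $\alpha\notin Q$. If it lies outside, then $(y_\alpha)_{\alpha\in Q}$ is proportional to $(b_\alpha)_{\alpha\in Q}$. For real $Q$ we get $\sum_{\alpha\in Q}y_\alpha=0$ in both cases, so the coefficient of $dr/r$ in $\psi(y)$ vanishes at $r=0$. No $P_{\alpha l}$ has a pole $d\bar t_B/\bar t_B$, as $l$ is never barred. Hence $\psi(y)$ is logarithmic.

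Now let $y=\eta''$ and $Q=\bar B'$ with $B'\supseteq B$. Modulo $(\bar t_{B'},d\bar t_{B'})$, the vector $\eta''$ is supported on $Q$ and has sum zero, and the $\psi_\alpha$ with $\alpha\in Q$ coincide. So $\psi(\eta'')$ lies in each of these ideals. Its coefficients are power series in the independent variables $\bar t_{B'}$, so it lies in their product. This proves (1) and the first statement of (3).

\medskip\noindent\textbf{Boundary faces}.
It is enough to work at a general point of the face, where we can let $r\to0$ in (\ref{ydef}). If $j$ is in the collapsing cluster $Q$ then $y_j\to y_j^\inn$, and $\psi(y_j)$ restricts to $\psi^\inn(y_j^\inn)$. If $j\notin Q$ then the coordinates of $y_j$ outside $Q$ tend to $y_j^\out$, and those in $Q$ tend to a multiple of $b^\inn$. In this case $\psi(y_j)$ restricts to a multiple of $\psi^\inn(b^\inn)$ plus $\psi^\out(y_j^\out)$, with the derivative at the new real point replaced by $\sum_{l\in Q}\partial_l$. Since $\psi^\inn(b^\inn)\Psi^\inn=0$, statement (2) follows from the Leibniz rule.

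\medskip\noindent\textbf{Collision of two points}.
Let $B=\{1,2\}$. We need the values at $t_B=0$ of analytic coefficients, so we may let $z_1$ approach $z_2$ from directly above. Then $h=(z_1-z_2)/(z_2-\bar z_2)$ is positive. Modulo $y_2$ and a mirror term, $y_1$ is the part of (\ref{ydef}) along $[z_2,z_1]$. With $u=z_2+v(z_1-z_2)$, its second coordinate is asymptotic to
\[ \frac{a_2h^{-a_1}}{\Gamma(1-a_1)}\int_0^1(1-v)^{-a_1}v^{-a_2-1}\,dv=-g,\qquad\text{where } g=h^{-a_1}\frac{\Gamma(1-a_2)}{\Gamma(1-a_B)}. \]
So this part of $y_1$ is $g\,(e_1-e_2+o(1))$. Modulo the cycle of the second kind, $y_2$ is an integral over the cycle of the first kind. On that cycle $f_1(z_2)/f_1(u)\sim h(u-\bar z_2)/(z_2-u)$. The integral is therefore $g^{-1}(y_B^\out+o(1))$, once we identify $e_1$ with $e_2$ and $e_{\bar1}$ with $e_{\bar2}$. The factors $g$ and $g^{-1}$ cancel, and the other $y_j$ tend to $y_j^\out$ under the same identification.

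Modulo $(t_B,\bar t_B,d\bar t_B)$ we have $\psi_{\bar1}\equiv\psi_{\bar2}$ and $\psi_1-\psi_2\equiv(\xi_1-\varphi\partial_2)-(\xi_2-\varphi\partial_1)$. The operators $\psi_\alpha$ with $\alpha\neq1$ become those of the outer configuration, with $\xi_B=\xi_2-\varphi\partial_1$ and $\partial_B=\partial_1+\partial_2$. Put $G=1+\varphi(\partial_{\xi_1}\partial_2+\partial_{\xi_2}\partial_1)$. Then $G^{-1}\xi_1G=\xi_1-\varphi\partial_2$ and $G^{-1}\xi_2G=\xi_2-\varphi\partial_1$, so
\[ \Omega_0\equiv\mu\,G^{-1}(\xi_1-\xi_2)\Psi^\out G, \]
where now $\xi_B=\xi_2$ in $\Psi^\out$. We have $\mu G^{-1}=\mu$, and $\partial_{\xi_1}\circ(\xi_1-\xi_2)$ is the substitution $\xi_1=\xi_2$. This proves (3).
\end{proof}

\section{Formality for quantum affine space}

We return to $n$ variables. Let $\gamma_1,\dots,\gamma_s\in T$ and $g_1,\dots,g_m\in A$ be monomials, with weights $w_1,\dots,w_{s+m}$ in that order. Put
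\[ E=\prod_{l<l'}\exp\Bigl(\lambda(w_l,w_{l'})\Bigl(\frac12-\frac{\arg(z_{l'}-\bar z_l)}{\pi}\Bigr)\Bigr), \]
with arguments in $[0,\pi]$. This is a smooth function on $X_{s,m}$. Exchanging two interior points replaces their argument $\theta$ by $\pi-\theta$, so $E$ is symmetric in those points. By bilinearity it restricts to $E^\inn E^\out$ on a boundary face and to $E^\out$ on $D_B$.

Given $a=(a^i_j)\in\CC^{ns}$, let $\Omega(a^i)$ act on the variables $x_i,\xi_i$, and define an $A$-valued form by
\[ \omega(\gamma;g)=E\cdot\bigl(\Omega(a^1)\otimes\dots\otimes\Omega(a^n)\bigr)(\gamma_1\otimes\dots\otimes\gamma_s\otimes g_1\otimes\dots\otimes g_m). \]
We will eventually take
\begin{equation}\label{tied}
a^i_j=\lambda(w_j,e_i)/\tau .
\end{equation}

\begin{theo}\label{formality}
For nonresonant $\lambda$ there is a weight-preserving $L_\infty$ quasi-isomorphism $U$ from $(T,d_\lambda)$ to the Hochschild complex $C$ of $A_\lambda$. Its components are
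\[ U_s(\gamma_1,\dots,\gamma_s)(g_1,\dots,g_m)=\int_{X_{s,m}}\omega(\gamma;g), \]
where $a$ is given by (\ref{tied}) and the integral is continued analytically from small $\lambda$.
\end{theo}

\begin{proof}
There are three steps.

\medskip\noindent\textbf{Convergence and continuation}.
Fix the monomials, and at first let $a$ and $\lambda$ be independent. Call $a$ generic if every $a^i$ is. For small generic $a$, Proposition \ref{boundary}(1) gives integrable bounds on $\omega$ and $d\omega$, locally uniformly in the parameters. Fix one such $a^\circ$. For all $a$ in a sufficiently small neighbourhood of $0$, the points $a+\zeta a^\circ$ with $|\zeta|=1$ are small and generic. On the open configuration space $\omega$ and $d\omega$ are holomorphic in $a$, so they equal their means over this circle. The bounds therefore hold uniformly near $a=0$, and $\int\omega$ and $\int d\omega$ are holomorphic there.

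The distribution $|t|^{2c}t^{-1}$ on $\CC$ is meromorphic in $c$, with poles only at negative integers. Using a partition of unity and Proposition \ref{boundary}(1), we see that $\int\omega$ continues to a function which is entire in $\lambda$ and meromorphic in $a\in\CC^{ns}$. Its polar set is a locally finite union of hyperplanes $\ell(a)=N$, with $\ell$ an integer linear form and $N\in\ZZ$. None of these has $N=0$, since the function is holomorphic at $a=0$.

Now impose (\ref{tied}). We obtain a holomorphic function of $\lambda$ on the complement of a locally finite union of affine hyperplanes. This complement is connected, and contains $0$ and every nonresonant matrix. So $U_s$ is defined. It is graded symmetric and preserves weights.

\medskip\noindent\textbf{The $L_\infty$ equations}.
For small generic $a$ apply Lemma \ref{stokes} to $\omega$. If $|B|\geq3$ then, by Proposition \ref{boundary}(3), $\Res_B\omega$ involves only holomorphic differentials along the factor $\overline M_{0,|B|+1}$ of $D_B$. This factor has positive dimension, so the integral vanishes. If $B=\{1,2\}$, multiply the $n$ congruences given by the same proposition. Since $\varphi^2=0$ and $\tau\Res_B\varphi=1$, the form $\tau\Res_B\omega$ is the outer form evaluated on
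\[ \mult\sum_i(\partial_{\xi_i}\otimes\partial_{x_i}+\partial_{x_i}\otimes\partial_{\xi_i})(\gamma_1\otimes\gamma_2), \]
which is the Schouten bracket in its graded symmetric form. By Proposition \ref{boundary}(2), each boundary face contributes the insertion of an inner integral into an outer one. The resulting formula for $\int d\omega$ holds for all small $a$, since both sides are holomorphic.

Take $\lambda$ small and impose (\ref{tied}). In $\tau\sum_{i,l}(w_l)_iA^i_l$ the terms $d\log(z_j-z_k)$ between interior points cancel by skew-symmetry, and what remains is $d\log E$. Lemma \ref{closed} and (\ref{dlambda}) then give
\[ d\omega(\gamma;g)=\omega(d_\lambda\gamma;g), \]
where $d_\lambda$ acts on $\gamma_1\otimes\dots\otimes\gamma_s$ as a derivation. For $s=0$ the form $\omega$ is the constant $g_1*\dots*g_m$, whose integral $U_0$ is the product of $A_\lambda$ for $m=2$ and zero otherwise. Stokes' formula thus reads
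\[ \sum_j\pm U_s(\dots,d_\lambda\gamma_j,\dots)=\sum_{I\sqcup J=\{1,\dots,s\}}\pm U_{|I|}(\gamma_I)\circ U_{|J|}(\gamma_J)+\sum_{j<k}\pm U_{s-1}([\gamma_j,\gamma_k],\dots), \]
with $\circ$ the Gerstenhaber composition. As $\Omega$ is even, the signs are Koszul signs together with the orientation signs of the strata, which are those of \cite[\S6.4]{Kon} and \cite{AMM}. This is the equation of an $L_\infty$ morphism. On fixed monomials it has finitely many terms, so it continues analytically to all nonresonant $\lambda$.

\medskip\noindent\textbf{$U_1$ is a quasi-isomorphism}.
The Koszul bimodule resolution of $A_\lambda$ is the subcomplex of the bar resolution generated by the elements
\[ \kappa_I=\sum_\sigma\sgn(\sigma)\prod_{l<l'}e^{-\lambda_{\sigma(l)\sigma(l')}/2}\;x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(m)}, \]
where $I\subseteq\{1,\dots,n\}$ has $m$ elements and $\sigma$ runs over its orderings. Restriction of cochains to the $\kappa_I$ is a quasi-isomorphism in each weight.

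The interior of $X_{1,m}$ is the simplex $0<v_1<\dots<v_m<1$, where $\pi v_l=\arg(z_1-z_{1+l})$, and the propagators in (\ref{untwisted}) are the $dv_l$. Let $\gamma=x^u\xi_J$ have weight $w$, and put $a^i=\lambda(w,e_i)/\tau$. Then $U_1(\gamma)(\kappa_I)=0$ unless $I=J$. If $I=J$, the factors of $E$ between real points cancel the exponentials in $\kappa_I$, and the $m!$ simplices fill a cube. So
\[ U_1(\gamma)(\kappa_I)=\pm x^u\prod_{i=1}^n\Gamma(1+a^i)\prod_{i\in I}\int_0^1e^{\tau a^i(v-1/2)}\,dv . \]
The last integral is $\sin(\pi a^i)/(\pi a^i)$. No $a^i$ is a nonzero integer, so every factor is finite and nonzero. Hence $U_1$ followed by restriction is an isomorphism of complexes.
\end{proof}

\section{Filtered deformations}

Give $x_i$ a positive integer degree $d_i$, and write $|w|=\sum_id_iw_i$. A \textbf{filtered deformation} of $A_\lambda$ is an associative product on $A$ which differs from $*$ by terms of lower degree. In other words it is an algebra with a PBW basis and relations
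\[ x_ix_j=e^{\lambda_{ij}}x_jx_i+(\text{terms of degree less than }d_i+d_j). \]
A filtered deformation of $\pi_\lambda$ is a Poisson bivector $\pi_\lambda+\pi'$ such that all weights of $\pi'$ have negative degree. Two deformations of either kind are \textbf{equivalent} if they are related by a filtered isomorphism inducing the identity on the associated graded algebra.

Fix also a homomorphism $\beta$ from $\ZZ^n$ to an abelian group $L$, which may be zero. It defines an $L$-grading, which deformations and equivalences are required to preserve.

\begin{theo}\label{filtered}
Let $\lambda$ be nonresonant. There is a bijection between equivalence classes of filtered deformations $\pi$ of $\pi_\lambda$ and of filtered deformations $R$ of $A_\lambda$. If $\pi$ corresponds to $R$ then $\HP^*(\pi)\cong\HH^*(R)$ as $L$-graded Gerstenhaber algebras.
\end{theo}

\begin{proof}
\textbf{The bijection}.
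For a subsemigroup $M$ of $\{w:|w|<0,\ \beta(w)=0\}$ put $T_M=\prod_{w\in M}T_w$ and $C_M=\prod_{w\in M}C_w$. These Lie algebras are complete for the filtration by degree. The first is finite-dimensional. Elements of the second are genuine cochains, because only finitely many monomials lie below a given degree.

The filtered Goldman--Millson theorem \cite{DR} says that a filtered $L_\infty$ morphism between complete, positively filtered Lie algebras, whose linear part is a quasi-isomorphism on each term of the filtration, induces a bijection on gauge classes of Maurer--Cartan elements. By Theorem \ref{formality} it applies to $U\colon T_M\to C_M$, and the bijection is
\begin{equation}\label{push}
\pi'\mapsto U_*(\pi')=\sum_{s\geq1}\frac1{s!}U_s(\pi',\dots,\pi').
\end{equation}
For the largest $M$, Maurer--Cartan elements are filtered deformations and gauge equivalence is equivalence.

\medskip\noindent\textbf{The Lie bracket}.
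Let $\pi=\pi_\lambda+\pi'$, and let $R$ have product $*+U_*(\pi')$. Let $\hat C=\bigcup_N\prod_{|w|\leq N}C_w$, with the Hochschild differential of $R$. Twisting $U$ by $\pi'$ gives an $L_\infty$ morphism from $(T,[\pi,-])$ to $\hat C$ with linear part
\[ F(\gamma)=\sum_{s\geq0}\frac1{s!}U_{s+1}(\pi',\dots,\pi',\gamma). \]
The associated graded map is $U_1$. By completeness $F$ is a quasi-isomorphism in degrees at most $N$ for every $N$, and so it is a quasi-isomorphism.

The complex $\hat C$ consists of the cochains which raise the filtration by a bounded amount, and it computes $\HH^*(R)$. Indeed the Koszul resolution of $A_\lambda$ lifts to a filtered free bimodule resolution of $R$ with terms of finite rank. This is filtered homotopy equivalent to the bar resolution, and every bimodule map from one of its terms to $R$ is bounded. Thus $F$ induces an isomorphism $\HP^*(\pi)\to\HH^*(R)$ of $L$-graded Lie algebras.

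\medskip\noindent\textbf{The cup product}.
We recover the product from the bracket by adjoining a central variable $y$, with odd partner $\xi$. Extend $\lambda$ by zero and let $\tilde F$ be the resulting map for $\pi$ in $n+1$ variables. The factor of $\omega$ belonging to $y$ is (\ref{untwisted}), which is just multiplication on arguments not involving $\xi$. So the algebra attached to $\pi$ is now $R[y]$, and for $\gamma\in T$ the cochain $\tilde F(\gamma y^e)$ is the $\CC[y]$-multilinear extension of $y^eF(\gamma)$. Let $\res$ be the chain map restricting cochains of $y$-weight zero to arguments in $R$. Since (\ref{untwisted}) has no terms with $j=l$, we have $\res\tilde F(\gamma y\xi)=0$.

Let $\gamma,\gamma'\in T$ be cocycles for $\pi$. Then $[\gamma\xi,\gamma'y]=\pm\gamma\gamma'\pm[\gamma,\gamma']y\xi$, so in cohomology
\[ F(\gamma\gamma')=\pm\res[\tilde F(\gamma\xi),yF(\gamma')]. \]
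By the K\"unneth formula, the class of $\tilde F(\gamma\xi)$, which has $y$-weight $-1$, equals $c\cup\partial_y$ for some $c\in\HH^*(R)$. On arguments from $R$, the only nonzero term of $[c\cup\partial_y,yF(\gamma')]$ is the insertion of $yF(\gamma')$ into $\partial_y$. Hence $F(\gamma\gamma')=\pm c\cup F(\gamma')$.

Now $F(1)=1$, because $A$ has no elements of negative degree. Taking $\gamma'=1$ gives $c=\pm F(\gamma)$. So $F(\gamma\gamma')=\pm F(\gamma)\cup F(\gamma')$, with a sign depending only on the two cohomological degrees. When $\lambda$ and $\pi$ vanish, $F$ is the Hochschild--Kostant--Rosenberg map, so the sign is $+$.
\end{proof}

\section{Quantum nilpotent algebras and the semiclassical limit}\label{sec:nil}

A \textbf{type} consists of a homomorphism $\beta\colon\ZZ^n\to L$, with $\beta_k=\beta(e_k)$, and homomorphisms $h_1,\dots,h_n\colon L\to\CC$. We require that $h_k(\beta_k)\neq0$, and that the group generated by the $h_k(\beta_j)$ for $j\leq k$ meets $\tau\ZZ$ only in $0$. A type determines a nonresonant matrix by $\lambda_{kj}=h_k(\beta_j)$ for $j<k$.

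\begin{defn}
A \textbf{quantum nilpotent algebra} of this type is an iterated Ore extension in $x_1,\dots,x_n$, graded by $L$ with $x_k$ in degree $\beta_k$, such that
\[ x_kr=e^{h_k(\chi)}rx_k+\delta_k(r) \]
for $r$ of degree $\chi$ in the subalgebra generated by $x_1,\dots,x_{k-1}$, where $\delta_k$ is a locally nilpotent operator on that subalgebra. A \textbf{Poisson nilpotent algebra} is defined in the same way, as a graded bracket on $A$ with $\{x_k,r\}=h_k(\chi)rx_k+\delta_k(r)$. The \textbf{support} of either is $\{k:\delta_k\neq0\}$.
\end{defn}

These are CGL extensions \cite{GY1} and Poisson CGL extensions \cite{GY2}. Every complex CGL extension whose defining eigenvalues generate a torsion-free group has this form. Quantizations of Poisson CGL extensions are constructed in \cite{Mi}.

\subsection{Normal forms}
Say that a weight $w$ \textbf{falls at} $k$ if $\beta(w)=0$ and its last nonzero entry is $w_k<0$. A sum of weights falling at $k$ and $k'$ falls at $\max(k,k')$. The Poisson statements in the next two lemmas are variants of results of \cite{LM}.

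\begin{lem}\label{weights}
Let $w\neq0$ and $\beta(w)=0$. Then $(T_w,d_\lambda)$ has no cohomology in degrees $0$ and $1$. If it has cohomology in degree $2$, this is one-dimensional and $w$ falls at some $k$. For each $k$ there is at most one such weight.
\end{lem}

We write $\theta^k$ for this weight when it exists. The $\theta^k$ are linearly independent, since they fall at different places.

\begin{proof}
We may assume all $w_i\geq-1$. Let $I=\{i:w_i=-1\}$. Then $T_w$ is free over the exterior algebra on the $x_i\xi_i$ with $i\notin I$, on one generator of degree $|I|$. By (\ref{dlambda}) it is acyclic unless $\lambda(e_i,w)=0$ for all $i\notin I$, and in that case the differential is zero. Suppose this holds. If $w_k$ is the last nonzero entry then $\beta(w)=0$ gives
\begin{equation}\label{last}
\lambda(e_k,w)=-h_k(\beta_k)w_k\neq0,
\end{equation}
so $k\in I$. From $\lambda(w,w)=0$ we get $\sum_{i\in I}\lambda(e_i,w)=0$, so $|I|\geq2$.

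Cohomology in degree $2$ thus requires $I=\{j,k\}$, and then $\lambda(v,w)=h_k(\beta_k)(v_k-v_j)$ for all $v$. If $w'$ is another such weight, with $I'=\{j',k\}$, then
\[ 0=\lambda(w',w)+\lambda(w,w')=-h_k(\beta_k)(2+w'_j+w_{j'}). \]
Hence $w'_j=-1$ and $j=j'$. Now $w-w'$ is in the kernels of both $\lambda$ and $\beta$, so it is zero by the computation (\ref{last}).
\end{proof}

A monomial $x^v$ in $\delta_k(x_j)$ contributes a term of weight $v-e_j-e_k$ to the relations, and this weight falls at $k$. Choosing $d_1\ll d_2\ll\dots\ll d_n$ therefore makes any given finite collection of nilpotent algebras of our type into filtered deformations of $A_\lambda$ or $\pi_\lambda$.

Call a Maurer--Cartan element of negative degree \textbf{normal with support} $K$ if its weights lie in the semigroup $N_K$ generated by $\{\theta^k:k\in K\}$, and its component of weight $\theta^k$ is not exact for any $k\in K$. Since $\theta^k$ is not a sum of two elements of $N_K$, that component is a cocycle. For the same reason its class is unchanged by gauge transformations with weights in $N_K$.

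\begin{lem}\label{normal}
\begin{enumerate}
\item A quantum or Poisson nilpotent algebra with support $K$ is equivalent to the deformation defined by a normal element with support $K$.
\item Two normal elements of $T$ with the same support define isomorphic $L$-graded Poisson algebras.
\item If $\pi$ is defined by a normal element with support $K$, the part of $\HP^1(\pi)$ of $L$-degree zero has dimension $n-|K|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M$ be the semigroup of weights of negative degree falling at an element of $K$. The algebra is given by a Maurer--Cartan element $\nu$ of $T_M$ or $C_M$; in the quantum case this is seen by straightening products of ordered monomials. By Theorem \ref{formality}, Lemma \ref{weights} applies to $C_w$ as well as $T_w$.

We modify $\nu$ in degrees $-1,-2,\dots$ in turn, building up a set $K'\subseteq K$ which is initially empty. Suppose that all weights of $\nu$ of degree greater than $e$ lie in $N_{K'}$. If $|w|=e$ and $w\notin N_{K'}$, the Maurer--Cartan equation says that $\nu_w$ is a cocycle. If it is exact we remove it by a gauge transformation of weight $w$, which otherwise affects only lower degrees. If not, then $w=\theta^k$ for some $k\in K$, and we add $k$ to $K'$. The process converges to a normal element with support $K'$.

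Suppose $k\in K\setminus K'$, and let $V$ be the span of the monomials in $x_1,\dots,x_{k-1}$. No weight of the normal element falls at $k$. So in the new algebra, multiplying $V$ by $x_k$ on either side gives exactly the span of the monomials $x^{v+e_k}$ with $x^v\in V$. In the Poisson case we get $\{x_k,V\}\subseteq Vx_k$. The gauge transformation differs from the identity by terms with weights in $M$. It therefore preserves $V$, and carries $x_k$ to $x_k+u$ with $u\in V$ of $L$-degree $\beta_k$.

It follows that in the original algebra $(x_k+u)V$, or $\{x_k+u,V\}$, is contained in $V(x_k+u)$. Comparing coefficients of $x_k$ gives, for $r\in V$ of degree $\chi$,
\[ \delta_k(r)=e^{h_k(\chi)}ru-ur\qquad\text{or}\qquad\delta_k(r)=h_k(\chi)ru-\{u,r\}. \]
In both cases $\delta_k(u^N)$ is a nonzero scalar multiple of $u^{N+1}$ for all $N\geq1$. The algebra is a domain, so local nilpotence forces $u=0$. Then $\delta_k=0$, a contradiction. Hence $K'=K$.

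(2) The $\theta^k$ are linearly independent, so after rescaling the $x_i$ we may assume that the two elements have the same class in each weight $\theta^k$. If they agree in degrees greater than $e$, their difference in degree $e$ is a cocycle. By Lemma \ref{weights} it is exact, so a gauge transformation with weights in $N_K$ removes it. Continue by descending induction on $e$.

(3) Use the spectral sequence of the filtration by degree, in $L$-degree zero. By Lemma \ref{weights} its first page consists of the constants in cohomological degree $0$, and of the fields $D_c=\sum_ic_ix_i\xi_i$ in cohomological degree $1$. We have $[\pi,D_c]=\pm\sum_w(c\cdot w)\pi_w$. This is zero if $c\cdot\theta^k=0$ for all $k\in K$. Otherwise its part of highest degree is a nonzero combination of the $\pi_{\theta^k}$, and so is not $d_\lambda$-exact. No earlier differential can hit this class, because all the $D_c$ have the same filtration degree. So the surviving $D_c$ form a space of dimension $n-|K|$.
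\end{proof}

\begin{theo}\label{nilpotent}
Let $R$ be a quantum nilpotent algebra and $P$ a Poisson nilpotent algebra of the same type, with supports $K_R$ and $K_P$. If $K_R=K_P$ then $\HH^*(R)\cong\HP^*(P)$ as $L$-graded Gerstenhaber algebras. In general, the parts of $\HH^1(R)$ and $\HP^1(P)$ of $L$-degree zero have dimensions $n-|K_R|$ and $n-|K_P|$.
\end{theo}

\begin{proof}
Write $K=K_R$. By Lemma \ref{normal}(1), $R$ is given by a normal element of $C_{N_K}$. Applying (\ref{push}) with $M=N_K$, this is gauge equivalent to $U_*(\pi')$ for some Maurer--Cartan element $\pi'\in T_{N_K}$. The component of $U_*(\pi')$ of weight $\theta^k$ is $U_1(\pi'_{\theta^k})$, so $\pi'$ is normal with support $K$. Theorem \ref{filtered} gives $\HH^*(R)\cong\HP^*(\pi_\lambda+\pi')$. Both statements now follow from Lemma \ref{normal}.
\end{proof}

\subsection{The semiclassical limit}
Let $\Bbbk$ be a field of characteristic zero. Let $\cA$ be an $L$-graded iterated Ore extension of $\Bbbk[q^{\pm1}]$, with $x_k$ of degree $\beta_k$ and
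\[ x_kr=q^{m_k(\chi)}rx_k+(q-1)\delta'_k(r) \]
for $r$ of degree $\chi$ in the earlier variables. Here $m_k\colon L\to\ZZ$ is a homomorphism with $m_k(\beta_k)\neq0$, and $\delta_k'$ is locally nilpotent. Write $\sA=\cA\otimes\Bbbk(q)$ and $\cA_\varepsilon=\cA/(q-\varepsilon)$. The semiclassical limit is $\cA_1$ with the bracket induced by $(fg-gf)/(q-1)$. Let $K(q)$ be the set of $k$ with $\delta'_k\neq0$, and $K(\varepsilon)\subseteq K(q)$ the set for which $\delta'_k$ remains nonzero at $q=\varepsilon$.

Following \cite{Tow}, a graded $\Bbbk(q)$-algebra is a \textbf{$q$-deformation} of a graded $\Bbbk$-algebra if it has a graded $\Bbbk[q^{\pm1}]$-form which reduces to the latter at $q=1$.

\begin{cor}\label{family}
\begin{enumerate}
\item Let $\Bbbk=\CC$. If $\varepsilon\in\CC^\times$ is not a root of unity and $K(\varepsilon)=K(1)$, then $\HH^*(\cA_\varepsilon)\cong\HP^*(\cA_1)$ as $L$-graded Gerstenhaber algebras.
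\item Let $\Bbbk$ be arbitrary and suppose the relations of $\cA$ are homogeneous quadratic. Then $\HH^*(\sA)$ is a $q$-deformation of $\HP^*(\cA_1)$ if and only if $K(q)=K(1)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Write $\varepsilon=e^\hbar$. Then $\cA_\varepsilon$ is quantum nilpotent with $h_k=\hbar m_k$ and support $K(\varepsilon)$. With its bracket multiplied by $\hbar$, the algebra $\cA_1$ is Poisson nilpotent of the same type with support $K(1)$. Apply Theorem \ref{nilpotent}.

(2) Enlarge $L$ so that it records total degree. The algebra $\sA$ is Koszul, being quadratic with a PBW basis. By \cite[\S3.3]{Tow} there is a differential graded $\Bbbk[q^{\pm1}]$-algebra $\cC$, free of finite rank in each bidegree, which computes $\HH^*(\sA)$ over $\Bbbk(q)$ and $\HP^*(\cA_1)$ at $q=1$. It is shown there that the first is a $q$-deformation of the second if $H^*(\cC)$ has no $(q-1)$-torsion. By the universal coefficient theorem $\dim\HH^i(\sA)_\chi\leq\dim\HP^i(\cA_1)_\chi$ for all $i$ and all $\chi\in L$, and equality holds throughout exactly when there is no such torsion.

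These dimensions are unchanged by field extension. We may therefore replace $\Bbbk$ by a finitely generated field over which $\cA$ is defined, and embed $\Bbbk(q)$ in $\CC$. If $K(q)=K(1)$, part (1) gives equality throughout. If not, Theorem \ref{nilpotent} gives strict inequality for $i=1$ and $\chi=0$, so the Hilbert series differ.
\end{proof}

\subsection{Example: quantum Schubert cells}
Let $w=s_{i_1}\cdots s_{i_n}$ be a reduced word in the Weyl group of a complex simple Lie algebra, and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Suppose $\varepsilon=e^\hbar$ is not a root of unity. By \cite[Chapters 9 and 10]{GY1}, the quantum Schubert cell algebra $U_\varepsilon[w]$ is quantum nilpotent with $h_k=-\hbar\langle\beta_k,-\rangle$, and its support is $\{k:i_k\in\{i_1,\dots,i_{k-1}\}\}$. By \cite{EL} and \cite[Theorems C and D]{LM}, a nonzero multiple of the standard Poisson structure on the Schubert cell $BwB/B$ is Poisson nilpotent with the same type and support. Theorem \ref{nilpotent} gives the following.

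\begin{cor}
If $\varepsilon$ is not a root of unity then $\HH^*(U_\varepsilon[w])\cong\HP^*(\cO(BwB/B))$ as Gerstenhaber algebras graded by the root lattice.
\end{cor}

For the longest element $w$, this describes the Hochschild cohomology of the positive part of the quantized enveloping algebra.

\section{Quantum matrices}

The algebra $\cO_q(M_{m,p})$ has generators $x_{ij}$ for $1\leq i\leq m$ and $1\leq j\leq p$. Its relations are, for $i<k$ and $j<l$,
\begin{gather*}
x_{ij}x_{il}=qx_{il}x_{ij},\qquad x_{ij}x_{kj}=qx_{kj}x_{ij},\qquad x_{il}x_{kj}=x_{kj}x_{il},\\
x_{ij}x_{kl}-x_{kl}x_{ij}=(q-q^{-1})x_{il}x_{kj}.
\end{gather*}
It is graded by $L=\ZZ^m\oplus\ZZ^p$, with $x_{ij}$ in degree $(e_i,e_j)$. Write $\cO(M_{m,p})$ for its semiclassical limit.

\begin{theo}\label{matrices}
Let $mp>1$ and $\varepsilon\in\CC^\times$. There is an isomorphism of $L$-graded Gerstenhaber algebras
\[ \HH^*(\cO_\varepsilon(M_{m,p}))\cong\HP^*(\cO(M_{m,p})) \]
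if and only if $\varepsilon$ is not a root of unity. Over any field of characteristic zero, with $q$ transcendental, $\HH^*(\cO_q(M_{m,p}))$ is a $q$-deformation of $\HP^*(\cO(M_{m,p}))$.
\end{theo}

\begin{proof}
Adjoining the generators in lexicographic order gives an iterated Ore extension of the kind considered in Corollary \ref{family}. We have $m_{kl}(u,v)=-u_k-v_l$, which takes the value $-2$ on the degree of $x_{kl}$. The skew derivation $\delta'_{kl}$ sends $x_{ij}$ to $-(1+q^{-1})x_{il}x_{kj}$ if $i<k$ and $j<l$, and kills the other earlier generators. Its square kills all of them, so it is locally nilpotent by the $q$-Leibniz rule. For every $\varepsilon\neq-1$, including $\varepsilon=1$,
\[ K(\varepsilon)=K(q)=\{(k,l):k,l\geq2\}. \]
Corollary \ref{family} now gives the isomorphism and the last statement.

Conversely suppose $\varepsilon^N=1$. Then $x_{11}^N$ commutes with the first row and column, and for $k,l\geq2$,
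\[ x_{11}^Nx_{kl}-x_{kl}x_{11}^N=\varepsilon^{-1}(\varepsilon^{2N}-1)x_{1l}x_{k1}x_{11}^{N-1}=0. \]
So $\HH^0$ is nonzero in degree $N(e_1,e_1)$. That component of $\cO(M_{m,p})$ is spanned by $x_{11}^N$, which has nonzero bracket with $x_{12}$ or $x_{21}$. Hence $\HP^0$ vanishes in this degree.
\end{proof}

\end{document}
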